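\documentclass[reqno,11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[right=2.54cm,left=2.54cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\alg}{\mathcal{A}}
\newcommand{\bop}{\mathcal{B}}
\newcommand{\vsp}{\mathcal{V}}
\newcommand{\evecs}{\mathcal{E}}
\newcommand{\fock}{\mathcal{F}}
\newcommand{\num}{\mathcal{N}}
\newcommand{\gen}{\mathcal{L}}
\newcommand{\ini}{\mathsf{h}}
\newcommand{\mul}{\mathsf{k}}
\newcommand{\hilb}{\mathsf{H}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\mmul}{{\wh{\mul}}}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\dyad}[2]{|#1\rangle\langle#2|}
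\newcommand{\evec}[1]{\varepsilon(#1)}
\newcommand{\ctimes}{\mathbin{\bar{\otimes}}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\std}{\,\rd}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE The optimal growth condition for quantum\\[0.25ex]
flows with unbounded generators}\\[2ex]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
\noindent
It is determined exactly which growth rates for the iterates $\phi_n$ of an unbounded flow generator $\phi$ guarantee a $*$-homomorphic solution of the Evans--Hudson equation. Suppose that $\|\phi_n(x)\|^{1/n}=O(m_n)$ for each $x$ in a generating set, where $(m_n)$ is non-decreasing and $\sum 1/(m_n\log^2n)$ diverges. Then $\phi$ generates a $*$-homomorphic Feller cocycle if and only if its time component is dissipative and its gauge component is bounded. This extends a theorem of Belton and Wills, in which $m_n$ is constant and the algebra is of one of two special types. Whenever the series converges there is a counterexample on an AF~algebra; in particular, factorial growth is too fast. Quantum exclusion processes are constructed on all graphs of bounded valency, with no symmetry assumption, and a family of generators on the non-commutative torus is shown to have no flow.
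\end{abstract}

{\small\textit{Key words:} quantum flow; Evans--Hudson equation; Feller cocycle; dissipative operator; Carleman condition; incomplete polynomial; quantum exclusion process; non-commutative torus}

{\small\textit{MSC 2020:} 81S25 (primary); 46L53, 46L57, 47D06, 41A17 (secondary).}

\section{Introduction}

A classical way to show that an unbounded operator generates a semigroup is to estimate its powers on a convenient set of vectors. By results of Nelson, Nussbaum and Hasegawa \cite{Nel59,Nus65,Has71}, a dissipative operator $\tau$ in Hilbert space has a closure which generates a contraction semigroup provided that Carleman's condition $\sum\|\tau^nx\|^{-1/n}=\infty$ holds on a total set. Two separate hypotheses are at work here: dissipativity is necessary, and the growth condition makes it sufficient. The purpose of this paper is to find the corresponding theorem for non-commutative Markov processes.

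Such a process on a unital $C^*$~algebra $\alg$ is a family of $*$-homomorphisms $(j_t)_{t\ge0}$. In the calculus of Hudson and Parthasarathy \cite{HuP84} it is sought as a solution of the Evans--Hudson equation
\begin{equation}\label{eqn:EH}
\rd j_t=(j_t\otimes\iota)\circ\phi\std\Lambda_t,\qquad\text{where}\quad
\phi(x)=\begin{bmatrix}\tau(x)&\delta^\dagger(x)\\ \delta(x)&\pi(x)-x\otimes1\end{bmatrix}
\end{equation}
for all $x$ in a dense $*$-subalgebra $\alg_0$. The \emph{flow generator} $\phi$ must obey structure relations which come from the It\^o product formula. When $\phi$ is unbounded, these relations ensure neither that a solution exists nor that it is multiplicative.

The first general method for unbounded generators is that of Fagnola and Sinha \cite{FaS93}, who start from an analytic semigroup and use finite-dimensional noise. Goswami, Sahu and Sinha \cite{GSS05} treated a class of models on UHF algebras. Belton and Wills \cite{BeW15} removed the need to know the semigroup beforehand. They assume that the components of $\phi$ preserve $\alg_0$, that the iterates of $\phi$ satisfy
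\begin{equation}\label{eqn:BW}
\|\phi_n(x)\|\le C_xM_x^n
\end{equation}
on a generating set, and that either $\alg_0$ contains its square roots or $\alg$ is universal and $\alg_0$ is generated by the defining isometries. They obtain a $*$-homomorphic Feller cocycle, and $\alg_0$ is a core for the generator of its semigroup. Further examples follow from these by Feynman--Kac perturbation \cite{BeW24}. In another direction, Lindsay and Wills \cite{LiW21}, developing an idea of Accardi and Kozyrev \cite{AcK01}, use semigroup theory to construct completely positive cocycles when the matrix algebras over $\alg_0$ contain their square roots. Das, Goswami and Sinha \cite{DGS14} prove that a given cocycle is multiplicative under hypotheses which include a trace and analyticity of the semigroup on the associated $L^2$~space.

We work in the setting of \cite{BeW15}, make no assumption on the type of algebra, and replace \eqref{eqn:BW} with
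\begin{equation}\label{eqn:growth}
\|\phi_n(x)\|\le C_x(M_xm_n)^n\qquad\text{for all }n\in\N,
\end{equation}
where $(m_n)$ is a non-decreasing sequence of positive numbers such that
\begin{equation}\label{eqn:carleman}
\sum_{n=2}^\infty\frac1{m_n\log^2n}=\infty.
\end{equation}
Our main result, Theorem~\ref{thm:main}, states that $\phi$ then generates a quantum flow if and only if $\tau$ is dissipative and $\pi$ is bounded. The flow is unique and $\alg_0$ is again a core. One may take $m_n=n/\log(n+2)$, so growth like $(n!)^\gamma$ is allowed for every $\gamma<1$. Conversely, Theorem~\ref{thm:sharp} shows that the result fails for \emph{every} non-decreasing sequence which violates \eqref{eqn:carleman}, even if $\alg_0$ contains its square roots and \eqref{eqn:growth} holds throughout $\alg_0$. Thus the direct analogue of Nelson's theorem is false, and Carleman's condition must be corrected by precisely two logarithms.

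At these rates of growth, the term-by-term estimate used in \cite{BeW15} no longer sums the series of quantum Wiener integrals, and the product formula no longer carries the bound from a generating set to $\alg_0$. We therefore separate existence from multiplicativity. In Section~\ref{sec:diss} it is shown that dissipativity, with no growth condition, is equivalent to the existence of a completely positive solution. Section~\ref{sec:poly} contains the key estimate. When compressed to at most $2n$ particles, a solution is very close to a polynomial in time of degree $N\approx n\log n$. The obstruction to multiplicativity vanishes to order $n$ at the origin, and a bounded polynomial with such a zero stays small on a proportion of its interval comparable to $(n/N)^2$. This is the source of the factor $\log^2n$. In Section~\ref{sec:flows} the estimate is used twice, for multiplicativity and for the core property. That section also has a simpler companion result, Theorem~\ref{thm:parabolic}, in which time and noise are weighted differently.

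The counterexamples are built from the Volterra operator in Section~\ref{sec:sharp}. In Section~\ref{sec:egs} we return to two examples from \cite{BeW15}. The symmetry assumption is removed from the quantum exclusion process, and the generators on the non-commutative torus which lay beyond the methods of that paper are shown not to generate flows.

\subsection{Conventions and notation}

We follow \cite{BeW15}, whose results are cited with the numbering of the arXiv version. Inner products are linear in the second argument. The symbol $\otimes$ denotes the algebraic tensor product and $\ctimes$ that of Hilbert spaces; tensor products of operators carry the operator norm, and factors are reordered without comment. Identity maps on spaces of operators are written $\iota$, and $\delta^\dagger(x):=\delta(x^*)^*$. For a Hilbert space $\hilb$, the spaces of kets and bras are $\ket\hilb:=\bop(\C;\hilb)$ and $\bra\hilb:=\bop(\hilb;\C)$. A \emph{step function} on $\R_+$ is right continuous and piecewise constant, with finitely many jumps. The function $f_{t)}$ equals $f$ on $[0,t)$ and vanishes elsewhere, and vectors are identified with constant functions. For Arveson's extension theorem, the Schwarz inequality and multiplicative domains, see \cite{Pau02}.

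\section{Dissipative generators}\label{sec:diss}

\begin{notation}
Let $\alg\subseteq\bop(\ini)$ be a $C^*$~algebra and $\alg_0$ a norm-dense $*$-subalgebra containing $1=1_\ini$. A set is \emph{$*$-generating} if it generates $\alg_0$ as a unital $*$-algebra. Fix a Hilbert space $\mul$, of any dimension, and let $\mmul:=\C\oplus\mul$, $\omega:=(1,0)$, $\wh c:=\omega+c$ for $c\in\mul$, and $\bop:=\bop(\mmul)$. The projection of $\mmul$ onto $\mul$, and any ampliation of it, is denoted by $\Delta$, and $E_t:=t\dyad\omega\omega+\Delta$ for $t>0$.
\end{notation}

\begin{definition}
A \emph{flow generator} is a $*$-linear map $\phi:\alg_0\to\alg_0\otimes\bop$ with $\phi(1)=0$ and
\begin{equation}\label{eqn:structure}
\phi(xy)=\phi(x)(y\otimes1)+(x\otimes1)\phi(y)+\phi(x)\Delta\phi(y)\qquad\text{for all }x,y\in\alg_0.
\end{equation}
In terms of the blocks in \eqref{eqn:EH}, the map $\pi$ is a unital $*$-homomorphism, $\tau$ is $*$-linear,
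\[
\delta(xy)=\delta(x)y+\pi(x)\delta(y)\quad\text{and}\quad
\tau(xy)=\tau(x)y+x\tau(y)+\delta^\dagger(x)\delta(y).
\]
The \emph{iterates} $\phi_n:\alg_0\to\alg_0\otimes\bop^{\otimes n}$ are given by $\phi_0:=\iota$ and $\phi_{n+1}:=(\phi_n\otimes\iota)\circ\phi$, so that $\phi_{r+l}=(\phi_r\otimes\iota)\circ\phi_l$. For $\xi,\chi\in\mmul$ and $c,c'\in\mul$, let
\[
\phi^\xi_\chi(x):=(1\otimes\bra\xi)\phi(x)(1\otimes\ket\chi)\quad\text{and}\quad
\psi^{c,c'}:=\phi^{\wh c}_{\wh{c'}}+\bigl(\langle c,c'\rangle-\tfrac12\|c\|^2-\tfrac12\|c'\|^2\bigr)\iota.
\]
\end{definition}

\begin{definition}
The flow generator $\phi$ is \emph{dissipative} if $\pi$ is bounded and $\tau$ is a dissipative operator, that is, $\|x-h\tau(x)\|\ge\|x\|$ for all $x\in\alg_0$ and $h>0$.
\end{definition}

The following argument is well known; compare \cite{Kis76}.

\begin{lemma}\label{lem:roots}
If $\alg_0$ contains the square roots of its positive elements then every flow generator on $\alg_0$ is dissipative.
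\end{lemma}
\begin{proof}
Given $x\in\alg_0$, let $y:=(\|x\|^2-x^*x)^{1/2}$. As $\pi(y)^2\ge0$, we have $\|\pi(x)\|\le\|x\|$. Let $\rho$ be a state with $\rho(y^2)=0$. Then $\rho(\tau(y^2))=\rho(\delta(y)^*\delta(y))\ge0$, so $2\re\rho(x^*\tau(x))\le\rho(\tau(x^*x))\le0$. Hence $\|x\|^2\le\re\rho\bigl(x^*(x-h\tau(x))\bigr)\le\|x\|\,\|x-h\tau(x)\|$.
\end{proof}

Dissipativity makes no reference to matrices over $\alg_0$. Nevertheless it controls the matrix-valued generators of the kind used in \cite{AcK01,LiW21}.

\begin{lemma}\label{lem:resolvent}
Let $\phi$ be dissipative, let $c_1,\ldots,c_d\in\mul$ and define $\psi$ on $M_d(\alg_0)$ by $\psi(x)_{ij}:=\psi^{c_i,c_j}(x_{ij})$. For all $h>0$, the map $\iota-h\psi$ is injective and its inverse, defined on its range, is unital and completely positive.
\end{lemma}
\begin{proof}
Let $\tau$, $\delta$ and $\pi$ act entrywise on matrices, and let $C$ be the diagonal matrix with entries $1\otimes\ket{c_i}$. Then
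\[
\psi(x)=\tau(x)+C^*\delta(x)+\delta^\dagger(x)C+C^*\pi(x)C-\tfrac12(C^*Cx+xC^*C),
\]
so $\psi$ is $*$-linear and $\psi(1)=0$. Since the vectors $c_i$ may be repeated, it suffices to prove that $x\ge0$ whenever $x=x^*$ and $h\psi(x)\le x$.

Suppose instead that the least point in the spectrum of $x$ is $-a<0$. Given $\eta>0$, let $y:=x+a+\eta$ and $r:=y^{-1}$, so that $\|r\|=1/\eta$ and $h\psi(y)\le y-a$. The structure relations say that the triangular map
\[
\Theta:w\mapsto\begin{bmatrix}w&\delta^\dagger(w)&\tau(w)\\0&\pi(w)&\delta(w)\\0&0&w\end{bmatrix},
\]
familiar from the work of Belavkin \cite{Bel05}, is a unital homomorphism. As $\pi$ extends to a $*$-homomorphism on $\alg$, the spectrum of $\Theta(y)$ lies in $[\eta,\|y\|]$. Therefore the partial sums $r_n$ of the series $\|y\|^{-1}\sum_{l\ge0}(1-y/\|y\|)^l$ satisfy $r_n\to r$ and $\Theta(r_n)\to\Theta(y)^{-1}$. A densely defined dissipative operator is closable, and the top-right corner shows that the entries of $r$ lie in the domain of the closure $\bar\tau$, with
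\[
\bar\tau(r)=-r\tau(y)r+r\delta(y)^*\pi(y)^{-1}\delta(y)r.
\]
Since $(\delta(y)+\pi(y)C)^*\pi(y)^{-1}(\delta(y)+\pi(y)C)\ge0$, it follows that
\[
h\bar\tau(r)\ge-hr\psi(y)r-\tfrac h2(C^*Cr+rC^*C)\ge ar^2-r-\tfrac h2(C^*Cr+rC^*C).
\]
The diagonal entry $w:=r_{ii}$ is positive and $(r^2)_{ii}\ge w^2$, so
\[
h\bar\tau(w)\ge aw^2-(1+h\|c_i\|^2)w.
\]
Let $\rho$ be a state with $\rho(w)=\|w\|$. Then $\rho$ is a tangent functional at $w$, so $\rho(\bar\tau(w))\le0$, because $\bar\tau$ is densely defined and dissipative \cite[Section~3.1.2]{BrR87}. Hence $a\|w\|\le1+h\|c_i\|^2$. Thus $1/\eta=\|r\|\le\sum_i\|r_{ii}\|$ is bounded independently of $\eta$, which is absurd.
\end{proof}

\begin{definition}
Let $\fock$ be Boson Fock space over $L^2(\R_+;\mul)$, let $\evecs$ be the span of the exponential vectors $\evec f$, and write $u\evec f$ for $u\otimes\evec f$. A \emph{weak solution} for $\phi$ is a family of linear contractions $\bigl(k_t:\alg\to\bop(\ini\ctimes\fock)\bigr)_{t\ge0}$ which is adapted, so that $k_t(a)$ acts as the identity on the factor of $\fock$ belonging to $[t,\infty)$, and satisfies
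\begin{equation}\label{eqn:weak}
\langle u\evec f,k_t(x)v\evec g\rangle=\langle u\evec f,(xv)\evec g\rangle+\int_0^t\bigl\langle u\evec f,k_s\bigl(\phi^{\wh f(s)}_{\wh g(s)}(x)\bigr)v\evec g\bigr\rangle\std s
\end{equation}
for all $x\in\alg_0$, $u,v\in\ini$, $f,g\in L^2(\R_+;\mul)$ and $t\ge0$.

With $J^f_t:=1\otimes\ket{\evec{f_{t)}}}$, let
\[
k_t[f,g](a):=(J^f_t)^*k_t(a)J^g_t\qquad\text{and}\qquad K^{f,g}_t:=e^{-(\|f_{t)}\|^2+\|g_{t)}\|^2)/2}k_t[f,g].
\]
The maps $K^{f,g}_t$ are contractions and, by adaptedness, \eqref{eqn:weak} is equivalent to the weak-operator identity
\begin{equation}\label{eqn:K}
K^{f,g}_t(x)=x+\int_0^tK^{f,g}_s\bigl(\psi^{f(s),g(s)}(x)\bigr)\std s.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:weak}
A flow generator has a weak solution if and only if it is dissipative. In this case every $\psi^{c,c'}$ is a dissipative operator, and there is a weak solution consisting of unital completely positive maps.
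\end{theorem}
\begin{proof}
Let $k$ be a weak solution. Integration by parts in \eqref{eqn:K} gives
\[
x=\int_0^\infty h^{-1}e^{-t/h}K^{c,c'}_t\bigl(x-h\psi^{c,c'}(x)\bigr)\std t,
\]
so each $\psi^{c,c'}$, and in particular $\tau=\psi^{0,0}$, is dissipative. Each $k_t$ is a unital contraction, hence positive. If $\zeta=\sum_iu_i\otimes c_i\in\ini\otimes\mul$ and $\zeta_t:=\sum_i(J^{c_i}_t-J^0_t)u_i$ then \eqref{eqn:K} shows that $t^{-1}\langle\zeta_t,k_t(x)\zeta_t\rangle\to\langle\zeta,\pi(x)\zeta\rangle$ as $t\to0$. Thus $\pi$ is positive, and so contractive.

Conversely, let $\phi$ be dissipative. Given a finite set $F\subseteq\mul$ and $h>0$, apply Lemma~\ref{lem:resolvent} to the elements of $F$, and use Arveson's theorem to extend $(\iota-h\psi)^{-1}$ to a unital completely positive map $R$ on $M_F(\bop(\ini))$. This fixes the diagonal matrix units, which therefore lie in its multiplicative domain. Hence $R$ acts entrywise, by contractions $R^{c,c'}$ on $\bop(\ini)$ such that $R^{c,c'}(x-h\psi^{c,c'}(x))=x$ for all $x\in\alg_0$. For $F$-valued step functions $f$ and $g$, let
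\[
\widetilde K^{f,g}_t:=R^{f(0),g(0)}\circ R^{f(h),g(h)}\circ\cdots\circ R^{f(nh-h),g(nh-h)},\qquad\text{where }n:=\lfloor t/h\rfloor.
\]
Complete positivity of $R$ implies that $[\widetilde K^{f_i,f_j}_t(a_{ij})]\ge0$ whenever $[a_{ij}]\ge0$, and telescoping gives
\begin{equation}\label{eqn:euler}
\widetilde K^{f,g}_t(x)=x+h\sum_{l=0}^{n-1}\widetilde K^{f,g}_{lh+h}\bigl(\psi^{f(lh),g(lh)}(x)\bigr)\qquad\text{for all }x\in\alg_0.
\end{equation}
Let $K^{f,g}_t(a)$ be the weak-operator limit of $\widetilde K^{f,g}_t(a)$ along a fixed ultrafilter for which $F\uparrow\mul$ and $h\downarrow0$. By \eqref{eqn:euler}, $\|\widetilde K^{f,g}_t(x)-\widetilde K^{f,g}_s(x)\|\le C_{x,f,g}(|t-s|+h)$, so matrix elements converge locally uniformly in $t$ and \eqref{eqn:K} holds in the limit.

For square-integrable step functions $f$ and $g$, the prescription
\[
\langle u\evec f,k_t(a)v\evec g\rangle:=\langle u,K^{f,g}_t(a)v\rangle\exp\Bigl(\tfrac12\|f_{t)}\|^2+\tfrac12\|g_{t)}\|^2+\int_t^\infty\langle f(s),g(s)\rangle\std s\Bigr)
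\]
gives a densely defined sesquilinear form which satisfies \eqref{eqn:weak}. As $\phi(1)=0$, the form for $a=1$ is the inner product. The exponential factor is a positive-definite kernel in $(f,g)$, so positive matrices over $\alg$ give positive matrices of forms. It follows that the forms are bounded and define an adapted family of unital completely positive maps. Finally, \eqref{eqn:weak} extends to all $f$ and $g$ by continuity.
\end{proof}

\begin{remark}\label{rem:strong}
We recall two facts from \cite[Section~3]{Lin05}. Write $\theta:=u\evec f$ and $\wh\theta_s:=\theta\otimes\wh f(s)$. If the adapted process $F$ is such that $s\mapsto F_s\wh\theta_s$ is strongly measurable and locally square integrable for all such $\theta$, then $X_t=X_0+\int_0^tF_s\std\Lambda_s$ is defined, and
\begin{equation}\label{eqn:estimate}
\|(X_t-X_0)\theta\|^2\le C_{f,T}\int_0^t\|F_s\wh\theta_s\|^2\std s\qquad\text{for all }t\le T.
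\end{equation}
For two such integrals the It\^o formula holds: $\langle X_t\theta,X'_t\theta\rangle$ is absolutely continuous, with derivative
\begin{equation}\label{eqn:ito}
\langle F_t\wh\theta_t,(X'_t\otimes1)\wh\theta_t\rangle+\langle(X_t\otimes1)\wh\theta_t,F'_t\wh\theta_t\rangle+\langle F_t\wh\theta_t,\Delta F'_t\wh\theta_t\rangle.
\end{equation}
If $k$ is a weak solution then $t\mapsto k_t(a)\theta$ is bounded and weakly continuous, so separably valued and strongly measurable. As $\phi(x)$ is a finite sum of simple tensors, the process $(k_s\otimes\iota)(\phi(x))$ is integrable, and its integral is $k_t(x)-x\otimes1$ by \eqref{eqn:weak}. Thus every weak solution is a strong solution of \eqref{eqn:EH}.
\end{remark}

\section{Polynomial approximation}\label{sec:poly}

Throughout this section $\phi$ is a dissipative flow generator and $k$ is a completely positive weak solution.

\begin{notation}
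Let $D_l(t):=\{\bt\in[0,t]^l:t_1<\cdots<t_l\}$ and define $\nabla_\bt$ on $\ini\otimes\evecs$ by linear extension of $\nabla_\bt\,u\evec f:=u\otimes\wh f(t_1)\otimes\cdots\otimes\wh f(t_l)\otimes\evec f$. The quantum Wiener integral of $T\in\bop(\ini)\otimes\bop^{\otimes l}$ is the operator on $\ini\otimes\evecs$ such that
\begin{equation}\label{eqn:wiener}
\langle\zeta,\Lambda^l_t(T)\eta\rangle=\int_{D_l(t)}\langle\nabla_\bt\zeta,(T\otimes1)\nabla_\bt\eta\rangle\std\bt,
\end{equation}
with $\Lambda^0_t(T):=T\otimes1$; see \cite[Theorem~3.3]{BeW15}. Let $Y^N_t(x):=\sum_{l<N}\Lambda^l_t(\phi_l(x))$, so that $Y^0=0$ and
\begin{equation}\label{eqn:picard}
Y^{N}_t(x)=x\otimes1+\int_0^t(Y^{N-1}_s\otimes\iota)(\phi(x))\std\Lambda_s\qquad\text{for all }N\ge1.
\end{equation}

Let $\num$ be the number operator and $\Pi_n$ the projection onto the vectors with at most $2n$ particles. For $z>0$,
\[
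\sum_{l\ge0}z^l\int_{D_l(t)}\langle\nabla_\bt\evec f,\nabla_\bt\evec g\rangle\std\bt=\exp\bigl(zt+z\langle f_{t)},g_{t)}\rangle+\langle f,g\rangle\bigr).
\]
The right-hand side is $e^{zt}$ times a matrix element of the second quantisation of multiplication by $1+z1_{[0,t)}$. Consequently
\begin{equation}\label{eqn:gradient}
\int_{D_l(t)}\|\nabla_\bt\zeta\|^2\std\bt\le z^{-l}e^{zt}\|(1+z)^{\num/2}\zeta\|^2\qquad\text{for all }\zeta\in\ini\otimes\evecs.
\end{equation}
As $\ini\otimes\evecs$ is a core for $(1+z)^{\num/2}$, the form \eqref{eqn:wiener} extends by continuity to finite-particle vectors and defines a bounded operator $\Pi_n\Lambda^l_t(T)\Pi_n$. Let
\[
P^{n,N}_t:\alg_0\to\alg_0\otimes\bop(\fock);\ x\mapsto\Pi_nY^N_t(x)\Pi_n.
\]
This map is $*$-linear. The maps $\phi_l$, $k_t$ and $P^{n,N}_t$ act on $\alg_0\otimes\bop(\hilb)$ through the first factor.
\end{notation}

\begin{lemma}\label{lem:taylor}
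For any Hilbert space $\hilb$ and all $y\in\alg_0\otimes\bop(\hilb)$, $z>0$ and $r\ge0$,
\begin{align}
\|P^{n,N}_t(y)-\Pi_nk_t(y)\Pi_n\|&\le e^{zt}(1+z)^{2n}z^{-N}\|\phi_N(y)\|\label{eqn:remainder}\\
\text{and}\qquad\|\phi_r(P^{n,N}_t(y))\|&\le e^{zt}(1+z)^{2n}\sum_{l<N}z^{-l}\|\phi_{r+l}(y)\|.\label{eqn:propagate}
\end{align}
\end{lemma}
\begin{proof}
Iterating \eqref{eqn:weak} gives
\[
\langle\zeta,(k_t(y)-Y^N_t(y))\eta\rangle=\int_{D_N(t)}\bigl\langle\nabla_\bt\zeta,(k_{t_1}\otimes\iota)(\phi_N(y))\nabla_\bt\eta\bigr\rangle\std\bt.
\]
Since $k_{t_1}$ is completely contractive, \eqref{eqn:remainder} follows from the Cauchy--Schwarz inequality and \eqref{eqn:gradient}. Next, $\phi_r\bigl(\Pi_n\Lambda^l_t(\phi_l(y))\Pi_n\bigr)=\Pi_n\Lambda^l_t(\phi_{r+l}(y))\Pi_n$, where $\hilb$ and the first $r$ copies of $\mmul$ are regarded as part of the initial space. Hence \eqref{eqn:propagate} follows in the same way from \eqref{eqn:wiener}.
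\end{proof}

\begin{definition}
Let $Q$ be a $d$-linear form on a subspace $\vsp\subseteq\alg_0$. Extend it multilinearly by setting
\[
Q(x_1\otimes b_1,\ldots,x_d\otimes b_d):=Q(x_1,\ldots,x_d)\,b_1\cdots b_d
\]
for composable bounded operators $b_1,\ldots,b_d$ between Hilbert spaces. The form is \emph{completely bounded} if there is a constant $C$ such that $\|Q(y_1,\ldots,y_d)\|\le C\|y_1\|\cdots\|y_d\|$ for all these extensions. Given $c,c'\in\mul$, let
\[
Q^{n,N}_t(x_1,\ldots,x_d):=\bigl\langle\evec{c_{t)}},Q\bigl(P^{n,N}_t(x_1),\ldots,P^{n,N}_t(x_d)\bigr)\evec{c'_{t)}}\bigr\rangle,
\]
which is defined whenever $\phi(\vsp)\subseteq\vsp\otimes\bop$.
\end{definition}

\begin{lemma}\label{lem:scaling}
Let $N\ge3n$, $x\in\alg_0$ and $c\in\mul$.
\begin{enumerate}
\item[\textup{(i)}] The function $t\mapsto Q^{n,N}_t(x_1,\ldots,x_d)$ is a polynomial of degree at most $(d+1)N$.
\item[\textup{(ii)}] As $t\to0$, we have $P^{n,N}_t(x)=\Pi_nk_t(x)\Pi_n+O(t^n)$ in norm, and the four operators
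\[
k_t(x)J^c_t,\qquad\Pi_nk_t(x)J^c_t,\qquad Y^N_t(x)J^c_t\qquad\text{and}\qquad P^{n,N}_t(x)J^c_t
\]
differ from one another by $O(t^n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $t>0$, let $S_t$ be the second quantisation of $g\mapsto g(\cdot/t)$. It equals $t^{\num/2}$ times a unitary operator which commutes with $\num$, and $S_t^*\evec f=\evec{tf(t\,\cdot)}$. A change of variables in \eqref{eqn:wiener} gives
\begin{equation}\label{eqn:scale}
\langle\zeta,\Lambda^l_t(T)S_t\eta\rangle=\bigl\langle S_t^*\zeta,\Lambda^l_1\bigl((1\otimes E_t^{\otimes l})T\bigr)\eta\bigr\rangle
\end{equation}
on $\ini\otimes\evecs$, and so on finite-particle vectors, by \eqref{eqn:gradient} with $z$ large. Thus, on the range of $\Pi_n$, the operator $S_t^{-1}P^{n,N}_t(x)S_t$ is a polynomial in $t$ of degree less than $N$. Moreover $S_t^{-1}\Pi_n\evec{c'_{t)}}=\Pi_n\evec{c'_{1)}}$ is constant and $S_t^*\Pi_n\evec{c_{t)}}=\Pi_n\evec{tc_{1)}}$ has degree at most $2n$. This proves (i).

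The first claim of (ii) is \eqref{eqn:remainder} with $z=1/t$. By Remark~\ref{rem:strong} and \eqref{eqn:picard},
\[
k_t(x)-Y^N_t(x)=\int_0^t\bigl((k_s-Y^{N-1}_s)\otimes\iota\bigr)(\phi(x))\std\Lambda_s.
\]
Induction on $N$, using \eqref{eqn:estimate} with $f=c_{1)}$ and adaptedness, shows that $(k_t(x)-Y^N_t(x))J^c_t=O(t^{N/2})$. For $t\le1$, identity \eqref{eqn:scale} expresses $Y^N_t(x)J^c_t$ as $S_t$ times a uniformly bounded operator, and $\|(1-\Pi_n)S_t\|\le t^n$. Hence the first three operators agree up to $O(t^n)$. In particular $\Pi_nJ^c_t=J^c_t+O(t^n)$, and this with the first claim deals with the fourth.
\end{proof}

The next lemma is a form of Lorentz's estimate for incomplete polynomials \cite{Lor77}.

\begin{lemma}\label{lem:lorentz}
Let $p$ be a polynomial of degree at most $D$, with a zero of order at least $n\ge1$ at the origin. If $|p|\le1$ on $[0,R]$ then $|p(t)|\le e^{-n}$ whenever $0\le t\le R\bigl(n/(2eD)\bigr)^2$.
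\end{lemma}
\begin{proof}
Take $R=1$. The trigonometric polynomial $p(\sin^2\theta)$ has degree at most $2D$ and is bounded by $1$ on $\R$, so by $e^{2D|\im\theta|}$ on $\C$. As $|\im\theta|\le|\sin\theta|$, we have $|p(w)|\le\exp(2D|w|^{1/2})$ for all $w\in\C$. Now apply the maximum principle to $p(w)/w^n$ on the disc of radius $\bigl(n/(2D)\bigr)^2$.
\end{proof}

\begin{notation}\label{not:V}
Given $S\subseteq\alg_0$, let $\vsp$ be the smallest subspace which contains $1$, $S$ and $S^*$ and is invariant under every $\phi^\xi_\chi$. Then $\vsp^*=\vsp$ and $\phi(\vsp)\subseteq\vsp\otimes\bop$.
\end{notation}

\begin{theorem}\label{thm:vanish}
Suppose that every $x\in S$ satisfies \eqref{eqn:growth}, where $(m_n)$ is positive, non-decreasing and satisfies \eqref{eqn:carleman}. Let $Q$ be a completely bounded $d$-linear form on $\vsp$, let $c,c'\in\mul$ and let $\beta:=1+\frac12\|c\|^2+\frac12\|c'\|^2$. If
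\begin{equation}\label{eqn:eigen}
Q^{n,N}_t(x_1,\ldots,x_d)=e^{\beta t}Q(x_1,\ldots,x_d)+O(t^n)\qquad\text{as }t\to0
\end{equation}
whenever $x_1,\ldots,x_d\in\vsp$, $n\in\N$ and $N\ge3n$, then $Q=0$.
\end{theorem}
\begin{proof}
We may suppose that $m_1\ge1$ and that $Q$ has complete bound $1$. Fix $x_1,\ldots,x_d$ in the unit ball of $\vsp$. Since $\|\phi_l(\phi^\xi_\chi(x))\|\le\|\xi\|\,\|\chi\|\,\|\phi_{l+1}(x)\|$, there exist $M\ge1$ and $a\in\N$ such that
\begin{equation}\label{eqn:shift}
\|\phi_l(x_r)\|\le(Mm_{l+a})^{l+a}\qquad\text{for all }l\ge0\text{ and }r=1,\ldots,d.
\end{equation}

\emph{Step 1: the choice of scales.} For each integer $i\ge4$, let
\begin{gather*}
N_i:=2^i,\qquad n_i:=\lfloor N_i/i\rfloor,\qquad z_i:=\max\{e^{10}Mm_{4N_i},\,N_i/i^2\},\\
R_i:=N_i/z_i\qquad\text{and}\qquad h_i:=R_i\Bigl(\frac{n_i}{2e(d+1)N_i}\Bigr)^2.
\end{gather*}
Then $R_i\le i^2$, $h_i\le R_i/i^2\le1$, and $h_i$ is at least a constant multiple of $R_i/i^2$. By Cauchy condensation, \eqref{eqn:carleman} is equivalent to the divergence of $\sum2^i/(i^2m_{2^i})$, so $\sum h_i=\infty$. The indices outside $I:=\{i:R_i\ge\sqrt i\}$ make a finite contribution, and therefore $\sum_{i\in I}h_i=\infty$.

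Fix $T>1$. Let $i_0\ge\max\{4,T^2\}$ be so large that $a\le2N_i$ and $N_i^{a+1}\le e^{N_i}$ for all $i\ge i_0$. Choose a finite set $F\subseteq I\cap[i_0,\infty)$ with $T-1\le\sum_{i\in F}h_i\le T$. Starting from $y_r=x_r$, run through $F$ in increasing order and, at stage $i$, replace each $y_r$ with $P^{n_i,N_i}_{h_i}(y_r)$. Each stage adjoins a new copy of $\fock$, so at all times $y_r\in\vsp\otimes\bop(\hilb)$, where $\hilb$ is a tensor power of $\fock$.

\emph{Step 2: the norms stay bounded.} Consider $y_r$ at the start of stage $i$, write $z:=z_i$, and let $j$ run over the earlier elements of $F$. Repeated use of \eqref{eqn:propagate}, always with this value of $z$, gives
\[
z^{-N_i}\|\phi_{N_i}(y_r)\|\le e^{zT}(1+z)^{2\sum_jn_j}\sum_{(l_j)}z^{-l}\|\phi_l(x_r)\|,
\]
where $0\le l_j<N_j$ and $l:=N_i+\sum_jl_j<2N_i$. By \eqref{eqn:shift}, each summand is at most $z^ae^{-10l}$, so the sum is at most $2^iz^ae^{-10N_i}$. Hence, by \eqref{eqn:remainder}, for all $t\in[0,R_i]$,
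\[
\|P^{n_i,N_i}_t(y_r)\|\le\|y_r\|+e^{z(T+R_i)}(1+z)^{2(n_i+\sum_jn_j)}\,2^iz^ae^{-10N_i}.
\]
Now $T\le\sqrt i\le R_i$, so $z(T+R_i)\le2N_i$. Also $1+z\le2^i$ and $n_i+\sum_jn_j\le3N_i/i$, so the power of $1+z$ is at most $2^{6N_i}\le e^{5N_i}$. Finally, $2^iz^a\le e^{N_i}$. Thus
\[
\|P^{n_i,N_i}_t(y_r)\|\le\|y_r\|+e^{-2N_i}\qquad\text{for all }t\in[0,R_i].
\]
By induction, both $\|y_r\|$ and the left-hand side are at most $2$ at every stage.

\emph{Step 3: the effect of one stage.} At the start of stage $i$, let $\xi,\eta\in\hilb$ be unit vectors, let $q:=\langle\xi,Q(y_1,\ldots,y_d)\eta\rangle$ and let
\[
p(t):=\bigl\langle\evec{c_{t)}}\otimes\xi,\,Q\bigl(P^{n_i,N_i}_t(y_1),\ldots,P^{n_i,N_i}_t(y_d)\bigr)\,\evec{c'_{t)}}\otimes\eta\bigr\rangle.
\]
By multilinearity, Lemma~\ref{lem:scaling}(i) and \eqref{eqn:eigen}, the function $p(t)-q\sum_{l<n_i}(\beta t)^l/l!$ is a polynomial of degree at most $(d+1)N_i$ which vanishes to order $n_i$ at the origin. By Step~2, it is bounded by $2^{d+1}e^{\beta i^2}$ on $[0,R_i]$. As $\sum_{l\ge n_i}(\beta h_i)^l/l!\le e^{e\beta-n_i}$, Lemma~\ref{lem:lorentz} yields
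\[
|p(h_i)-e^{\beta h_i}q|\le\epsilon_i:=2^{d+2}e^{\beta i^2-n_i}.
\]
The norms of the two exponential vectors have product $e^{(\beta-1)t}$. Taking the supremum over $\xi$ and $\eta$, we obtain
\[
\|Q(y_1,\ldots,y_d)\|\le e^{-h_i}\bigl\|Q\bigl(P^{n_i,N_i}_{h_i}(y_1),\ldots,P^{n_i,N_i}_{h_i}(y_d)\bigr)\bigr\|+\epsilon_i.
\]

Combining these inequalities for all $i\in F$ shows that
\[
|Q(x_1,\ldots,x_d)|\le2^de^{1-T}+\sum_{i\ge i_0}\epsilon_i.
\]
The series $\sum\epsilon_i$ converges, so it remains to let $i_0\to\infty$ and then $T\to\infty$.
\end{proof}

\section{Quantum flows}\label{sec:flows}

\begin{definition}
A weak solution $k$ is a \emph{Feller cocycle} if, for all $f,g\in L^2(\R_+;\mul)$ and $a\in\alg$, the map $t\mapsto k_t[f,g](a)$ is $\alg$-valued and norm continuous, and
\[
k_{s+t}[f,g]=k_s[f,g]\circ k_t[f(\cdot+s),g(\cdot+s)]\qquad\text{for all }s,t\ge0.
\]
We say that $\phi$ \emph{generates a quantum flow} if it has a weak solution $j$ which is a Feller cocycle of unital $*$-homomorphisms. In this case $j$ dilates the quantum Markov semigroup $(j_t[0,0])_{t\ge0}$.
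\end{definition}

The next two lemmas use standard arguments: compare \cite[Section~3]{BeW24} for the first and \cite[Section~3]{GSS05} for the second.

\begin{lemma}\label{lem:cocycle}
Let $\phi$ be dissipative and suppose that $(\iota-\psi^{c,c'})(\alg_0)$ is dense in $\alg$ for all $c,c'\in\mul$. Then $\phi$ has exactly one weak solution $k$. This is a Feller cocycle, and the generator of $(k_t[0,0])_{t\ge0}$ is the closure of $\tau$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:weak} and the Lumer--Phillips theorem, the closure of $\psi^{c,c'}$ generates a strongly continuous contraction semigroup $T^{c,c'}$ on $\alg$. Let $k$ be any weak solution, and suppose that $f=c$ and $g=c'$ on $[s,t)$. By \eqref{eqn:K} and closure, if $y$ is in the domain of this generator then $r\mapsto K^{f,g}_r(T^{c,c'}_{t-r}(y))$ has weak derivative zero on $(s,t)$. Hence $K^{f,g}_t=K^{f,g}_s\circ T^{c,c'}_{t-s}$. For step functions, $K^{f,g}_t$ is therefore the time-ordered composition of these semigroups. This gives all the claims for step functions, and they extend to general $f$ and $g$ because $k_t[f,g]$ is norm continuous in $(f,g)$, uniformly in $t$.
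\end{proof}

\begin{notation}
For $c\in\mul$, let $\tau_c:=\phi^{\wh c}_{\wh c}$ and $\delta_c(x):=\Delta\phi(x)(1\otimes\ket{\wh c})$. Define $\gen_c$ on $\alg_0\otimes\alg_0$ by
\[
\gen_c(x\otimes y):=\tau_c(x)\otimes y+x\otimes\tau_c(y)+\delta_c^\dagger(x)\odot\delta_c(y),
\]
where $(x\otimes\bra\xi)\odot(y\otimes\ket\chi):=\langle\xi,\chi\rangle\,x\otimes y$. Bilinear forms are identified with linear functionals on the tensor product.

Given a completely positive weak solution $k$, a unit vector $u\in\ini$ and a step function $f$, not necessarily square integrable, let $\theta_t:=e^{-\|f_{t)}\|^2/2}u\evec{f_{t)}}$ and define the \emph{defect}
\[
\Phi_t(x\otimes y):=\bigl\langle\theta_t,\bigl(k_t(xy)-k_t(x)k_t(y)\bigr)\theta_t\bigr\rangle.
\]
This form has complete bound at most $2$, and $\Phi_t(x^*\otimes x)\ge0$ by the Schwarz inequality.
\end{notation}

\begin{lemma}\label{lem:defect}
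For all $x,y\in\alg_0$,
\begin{equation}\label{eqn:defect}
\Phi_t(x\otimes y)=\int_0^t\Phi_s\bigl(\gen_{f(s)}(x\otimes y)\bigr)\std s.
\end{equation}
If $\vsp=\vsp^*$ is a $*$-generating subspace and $\Phi_t$ vanishes on $\vsp\otimes\vsp$ for all $u$ and $f$, then $k_t$ is a $*$-homomorphism.
\end{lemma}
\begin{proof}
By adaptedness, $\theta_t$ may be replaced with $\theta_T$ for any $T\ge t$. It follows from \eqref{eqn:structure} that $\tau_c(xy)=\tau_c(x)y+x\tau_c(y)+\delta_c^\dagger(x)\delta_c(y)$. Apply \eqref{eqn:weak} to $\langle\theta_T,k_t(xy)\theta_T\rangle$ and \eqref{eqn:ito} to $\langle k_t(x^*)\theta_T,k_t(y)\theta_T\rangle$, and subtract, to obtain \eqref{eqn:defect}.

For the second claim, let $x\in\vsp$. The positive operator $k_t(x^*x)-k_t(x)^*k_t(x)$ annihilates a total set of vectors, so is zero, and likewise with $x^*$ in place of $x$. Thus $\vsp$ lies in the multiplicative domain of $k_t$, which is a unital $C^*$~algebra and so equals $\alg$.
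\end{proof}

\begin{theorem}\label{thm:main}
Let $\phi:\alg_0\to\alg_0\otimes\bop$ be a flow generator and let $(m_n)$ be a non-decreasing sequence of positive numbers with
\[
\sum_{n=2}^\infty\frac1{m_n\log^2n}=\infty.
\]
Suppose that, for each $x$ in a $*$-generating set $S$, there exist $C_x,M_x>0$ such that $\|\phi_n(x)\|\le C_x(M_xm_n)^n$ for all $n\in\N$. Then $\phi$ generates a quantum flow if and only if $\phi$ is dissipative.

In this case the flow is the only weak solution, it satisfies \eqref{eqn:EH} in the strong sense, and $\alg_0$ is a core for the generator of its Markov semigroup, this generator being the closure of $\tau$.
\end{theorem}
\begin{proof}
Dissipativity is necessary by Theorem~\ref{thm:weak}. Suppose it holds, let $k$ be a completely positive weak solution and let $\vsp$ be as in Notation~\ref{not:V}.

\emph{Multiplicativity.} We show that $\Phi_t$ vanishes on $\vsp\otimes\vsp$ for all $t$, by induction on the number of jumps of $f$. Since $\Phi_0=0$ and $\Phi_t$ depends only on $f_{t)}$, we may suppose that $f=c$ on $[s,\infty)$ and that the claim holds for $t\le s$. Let
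\[
Q:=\int_0^\infty e^{-t}\Phi_{s+t}\std t\qquad\text{on }\vsp\otimes\vsp.
\]
(The passage to a Laplace transform is borrowed from the theory of conservativity \cite{ChF98}.) The form $Q$ is completely bounded, and integration by parts in \eqref{eqn:defect} gives $Q\circ\gen_c=Q$.

To verify \eqref{eqn:eigen} with $c'=c$, let
\[
F^{N,N'}_t(x\otimes y):=e^{-t\|c\|^2}Q\bigl((Y^N_t(x^*)J^c_t)^*,\,Y^{N'}_t(y)J^c_t\bigr)\qquad\text{for all }x,y\in\vsp.
\]
The first tensor components of $Y^N_t(x^*)$ and $Y^{N'}_t(y)$ lie in a finite-dimensional subspace of $\vsp$ which does not depend on $t$. Expanding in a basis of it, we may apply \eqref{eqn:picard} and \eqref{eqn:ito} to the coefficients, which are integrals with initial space $\C$. For $N,N'\ge1$ this gives $F^{N,N'}_0=Q$ and
\[
\frac{\rd}{\rd t}F^{N,N'}_t(x\otimes y)=F^{N-1,N'}_t(\tau_c(x)\otimes y)+F^{N,N'-1}_t(x\otimes\tau_c(y))+F^{N-1,N'-1}_t\bigl(\delta_c^\dagger(x)\odot\delta_c(y)\bigr).
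\]
Hence these functions are polynomials in $t$, and the $l$th derivative of $F^{N,N}$ at the origin is $Q\circ\gen_c^l=Q$ for all $l<N$. Therefore $e^{t\|c\|^2}F^{N,N}_t(x\otimes y)=e^{\beta t}Q(x,y)+O(t^N)$. By Lemma~\ref{lem:scaling}(ii) and complete boundedness, the left-hand side is $Q^{n,N}_t(x,y)+O(t^n)$ when $N\ge3n$. Thus \eqref{eqn:eigen} holds, and $Q=0$ by Theorem~\ref{thm:vanish}.

For $x\in\vsp$, the function $t\mapsto\Phi_{s+t}(x^*\otimes x)$ is continuous and non-negative, so it vanishes identically. Polarisation completes the induction, and every $k_t$ is a $*$-homomorphism by Lemma~\ref{lem:defect}.

\emph{The core property.} Let $c,c'\in\mul$ and let $\mu\in\alg^*$ satisfy $\mu\circ\psi^{c,c'}=\mu$ on $\alg_0$. For any $d\in\N$, the form $Q(x_1,\ldots,x_d):=\mu(x_1\cdots x_d)$ on $\vsp$ is completely bounded. If $x,y\in\alg_0$ and $N\ge3n$ then Lemma~\ref{lem:scaling}(ii) and multiplicativity give
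\[
P^{n,N}_t(x)k_t(y)J^{c'}_t=\Pi_nk_t(x)k_t(y)J^{c'}_t+O(t^n)=k_t(xy)J^{c'}_t+O(t^n).
\]
Use this $d$ times and then iterate \eqref{eqn:K}. With $w:=x_1\cdots x_d$, the result is
\begin{align*}
(J^c_t)^*P^{n,N}_t(x_1)\cdots P^{n,N}_t(x_d)J^{c'}_t&=e^{(\beta-1)t}K^{c,c'}_t(w)+O(t^n)\\
&=e^{(\beta-1)t}\sum_{l<n}\frac{t^l}{l!}(\psi^{c,c'})^l(w)+O(t^n).
\end{align*}
The left-hand side and the final sum lie in $\alg_0$, and applying $\mu$ yields \eqref{eqn:eigen}. By Theorem~\ref{thm:vanish}, $\mu$ vanishes on all products of elements of $\vsp$. These span $\alg_0$, so $\mu=0$. Hence $(\iota-\psi^{c,c'})(\alg_0)$ is dense, and Lemma~\ref{lem:cocycle} and Remark~\ref{rem:strong} complete the proof.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:roots}, the existence theorem for algebras containing their square roots \cite[Theorems~3.9 and~3.16]{BeW15} holds with \eqref{eqn:growth} and \eqref{eqn:carleman} in place of \eqref{eqn:BW}. The generators on universal algebras covered by \cite[Theorem~3.12]{BeW15} are also dissipative, by that result and Theorem~\ref{thm:weak}, although we do not claim that universality forces dissipativity under the weaker bound. In general, no growth condition implies dissipativity: take $\alg=C[0,1]$, let $\alg_0$ consist of the polynomials, and let $\tau$ be differentiation, with $\mul=\{0\}$.
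\end{remark}

In \eqref{eqn:growth} all components of $\phi$ have equal weight. In lattice models the noise terms grow only as the square root of the time term. Given such extra information, Theorem~\ref{thm:weak} can be combined directly with the Denjoy--Carleman theorem, and no logarithms appear. We use the latter in the following form \cite[Theorem~1.3.8]{Hor90}: if $(m_n)$ is non-decreasing with $\sum1/m_n=\infty$, then a smooth function $g$ on a compact interval, with $|g^{(n)}|\le(Cm_n)^n$ for all $n\in\N$, is zero if it vanishes to infinite order at one point.

\begin{theorem}\label{thm:parabolic}
Let $\phi$ be a flow generator and, for $s>0$, let
\[
\phi^{[s]}(x):=(1\otimes E_{\sqrt s})\phi(x)(1\otimes E_{\sqrt s})=\begin{bmatrix}s\tau(x)&\sqrt s\,\delta^\dagger(x)\\ \sqrt s\,\delta(x)&\pi(x)-x\otimes1\end{bmatrix}.
\]
Let $1\le m_1\le m_2\le\cdots$ with $\sum1/m_n=\infty$. Suppose that, for each $x$ in a $*$-generating set, there exists $M_x$ such that
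\begin{equation}\label{eqn:parabolic}
\|\phi^{[1/m_n]}_l(x)\|\le M_x^n\qquad\text{for all }n\in\N\text{ and }0\le l\le n.
\end{equation}
Then all the conclusions of Theorem~\ref{thm:main} hold.
\end{theorem}
\begin{proof}
Each $\phi^{[s]}$ is a flow generator. The higher-order product formula \cite[Theorem~2.10]{BeW15} expresses $\phi^{[s]}_l(xy)$ as a sum of $3^l$ terms, each of norm at most $\|\phi^{[s]}_p(x)\|\,\|\phi^{[s]}_q(y)\|$ for some $p,q\le l$. Hence \eqref{eqn:parabolic} holds for all $x\in\alg_0$. As before, suppose that $\phi$ is dissipative and let $k$ be a completely positive weak solution.

Replacing $\phi$ with $\phi^{[s]}$ and $c$ with $\sqrt s\,c$ changes $\gen_c$ to $s\gen_c$. Taking $s=1/m_n$, we see that $m_n^{-n}\gen_c^n(x\otimes y)$ is a sum of $3^n$ terms $X\odot Y$. Here the row $X$ and the column $Y$ are obtained from $\phi^{[s]}_p(x)$ and $\phi^{[s]}_q(y)$, with $p,q\le n$, by multiplying on each side by an operator of norm at most $\|\wh c\|^n$. By \eqref{eqn:defect}, on any interval where $f$ is constant the $n$th derivative of $t\mapsto\Phi_t(x\otimes y)$ is therefore bounded by $(Cm_n)^n$. If $\Phi$ vanishes on $\alg_0\otimes\alg_0$ at the left endpoint then so do all these derivatives. The Denjoy--Carleman theorem, applied on successive intervals, gives $\Phi=0$, so $k$ is $*$-homomorphic.

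The same rescaling shows that $\|(\psi^{c,c'})^n(x)\|\le(Cm_n)^n$, with $C$ depending on $x$, $c$ and $c'$. Suppose that $\mu\in\alg^*$ and $\mu\circ\psi^{c,c'}=\mu$, extend $\mu$ boundedly to $\bop(\ini)$ and let $g(t):=\mu(K^{c,c'}_t(x))$. By \eqref{eqn:K}, $g$ is smooth with $g^{(n)}(t)=\mu\bigl(K^{c,c'}_t((\psi^{c,c'})^n(x))\bigr)$, so $g(t)=e^t\mu(x)$ by the Denjoy--Carleman theorem. As $g$ is bounded, $\mu(x)=0$. Lemma~\ref{lem:cocycle} now applies.
\end{proof}

\section{Optimality of the growth condition}\label{sec:sharp}

Multiplicativity will fail through the explosion of a birth process, a familiar cause of non-conservativity in quantum dynamics \cite{Dav77}. Non-exponential waiting times are what allow the iterates to grow slowly.

\begin{lemma}\label{lem:explode}
Let $\phi$ be a flow generator, and let $u\in\ini$ and $e\in\mul$ be unit vectors. For each $r\in\N$, let $x_r:\R_+\to\alg_0$ be continuously differentiable in norm and let $w_r\in L^2(\R_+)$ be continuous with norm $1$. Suppose that
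\[
x_r'(s)=\tau(x_r(s)),\qquad\delta(x_r(s))=w_r(s)\,x_{r+1}(0)\otimes\ket e,\qquad\|x_r(s)u\|^2=\int_s^\infty|w_r(t)|^2\std t
\]
for all $r$ and $s$, that $\sum_r\int_0^\infty\|x_r(s)u\|^2\std s<\infty$, and that $\phi(x^*x)=0$ for $x:=x_1(0)$. Then no weak solution for $\phi$ is $*$-homomorphic.
\end{lemma}
\begin{proof}
Let $k$ be a weak solution. For $v\in\ini$ and a square-integrable step function $f$, let $a_r(t):=\langle v\evec f,k_t(x_r(0))u\evec0\rangle$. Differentiating $s\mapsto\langle v\evec f,k_s(x_r(t-s))u\evec0\rangle$ gives
\[
a_r(t)=\langle v,x_r(t)u\rangle+\int_0^t\langle f(s),e\rangle\,w_r(t-s)\,a_{r+1}(s)\std s.
\]
Iterate this and compare terms which are homogeneous of degree $n$ in $f$. It follows that the vacuum component of $k_t(x)u\evec0$ is $x_1(t)u$, and its $n$-particle component is the function
\[
D_n(t)\ni\bt\mapsto w_1(t-t_n)w_2(t_n-t_{n-1})\cdots w_n(t_2-t_1)\,x_{n+1}(t_1)u\otimes e^{\otimes n}.
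\]
If $\sigma_1,\sigma_2,\ldots$ are independent random variables with densities $|w_1|^2,|w_2|^2,\ldots$, this component has squared norm $\mathbb{P}(\sigma_1+\cdots+\sigma_n\le t<\sigma_1+\cdots+\sigma_{n+1})$. Therefore
\[
\|k_t(x)u\evec0\|^2=\mathbb{P}\Bigl(\sum_r\sigma_r>t\Bigr),
\]
which tends to zero as $t\to\infty$, since $\sum_r\sigma_r$ has finite mean. If $k$ were $*$-homomorphic, this quantity would equal $\langle u\evec0,k_t(x^*x)u\evec0\rangle=\|xu\|^2=1$.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $(m_n)$ be a non-decreasing sequence of positive numbers such that $\sum_{n\ge2}1/(m_n\log^2n)<\infty$. There exist an AF~algebra $\alg$, a dense unital $*$-subalgebra $\alg_0$ containing its square roots, and a dissipative flow generator $\phi$ on $\alg_0$ with $\mul=\C$, such that \eqref{eqn:growth} holds for every $x\in\alg_0$ but no weak solution is $*$-homomorphic.
\end{theorem}
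\begin{proof}
\emph{Step 1: the rates.} Let $a_i:=2^i/m_{2^i}$, so that $\sum_{i\ge1}a_i/i^2<\infty$, and let
\[
\rho(s):=1+\sum_{i\ge0}a_i\min\{s/2^i,2^i/s\}^{1/2}\qquad\text{for all }s\ge1.
\]
Then
\begin{equation}\label{eqn:rho}
\frac{\rho(s)}{\rho(s')}\le\max\Bigl\{\frac s{s'},\frac{s'}s\Bigr\}^{1/2},\qquad\sum_{j\ge1}\frac{\rho(2^j)}{j^2}<\infty\qquad\text{and}\qquad\nu_N:=\frac N{\rho(N)}\le3m_N.
\end{equation}
The second claim holds because $\sum_{j\ge1}2^{-|i-j|/2}j^{-2}=O(i^{-2})$; for the third, keep only the term with $2^i\le N<2^{i+1}$. In particular $\rho(s)=O(\log^2s)$ as $s\to\infty$, so $\nu_N$ is at least a constant multiple of $N^{5/6}$. For $r\in\N$, let
\[
s_r:=r\log(r+2)\qquad\text{and}\qquad\lambda_r:=\frac{s_r^2}{r\rho(s_r)}.
\]
The sequence $(\lambda_r)$ is increasing, as $s/\rho(s)$ is, and $\lambda_r=O(r^{9/8})$. Among those $r$ with $2^j\le s_r<2^{j+1}$ we have $\sum1/r\le2$ and $\log(r+2)\ge j/3$, so their contribution to $\sum1/\lambda_r$ is $O(\rho(2^j)/j^2)$. Hence $\sum1/\lambda_r<\infty$.

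\emph{Step 2: the generator.} Let $(Wv)(s):=\int_0^sv(t)\std t$ be the Volterra operator on $L^2[0,1]$, and let $\mathbf1$ be the constant function. Then $W+W^*=\dyad{\mathbf1}{\mathbf1}$ and $\|W^l\|\le1/l!$. The function $b:=\sqrt3\,W\mathbf1$ is a unit vector. If $X$ is multiplication by $1-s$ then integration by parts gives $XW+W^*X=W^*W$. Thus $v_t:=\sqrt3\,e^{-tW}\mathbf1$ satisfies $\frac{\rd}{\rd t}\langle v_t,Xv_t\rangle=-\|e^{-tW}b\|^2$, and so
\begin{equation}\label{eqn:volterra}
\int_0^\infty\|e^{-tW}b\|^2\std t\le\frac32,\qquad\text{while}\qquad\frac{\rd}{\rd t}\|e^{-tW}b\|^2=-|\langle\mathbf1,e^{-tW}b\rangle|^2.
\end{equation}

Let $\ini:=\bigoplus_{r\ge0}\ini_r$, where $\ini_0$ is spanned by a unit vector $u$ and $\ini_r:=L^2[0,1]$ for $r\ge1$. Vectors in $\ini_r$ are said to have \emph{level} $r$, and $\mathbf1_r$ and $b_r$ are the copies of $\mathbf1$ and $b$ at this level. On the algebraic direct sum $\mathcal D$, let
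\[
G:=0\oplus\bigoplus_{r\ge1}(-\lambda_rW)\qquad\text{and}\qquad L:=\sum_{r\ge1}\sqrt{\lambda_r}\,\dyad{b_{r+1}}{\mathbf1_r}.
\]
These operators and their adjoints preserve $\mathcal D$, and $G+G^*+L^*L=0$ there. Let $\alg_0$ be spanned by $1$ and the operators $\dyad v{v'}$ with $v,v'\in\mathcal D$. Its closure $\alg$ is the unitised algebra of compact operators, and $\alg_0$ is a union of finite-dimensional $C^*$~algebras, so contains its square roots. Direct calculation shows that
\[
\tau(x):=Gx+xG^*+L^*xL,\qquad\delta(x):=Lx-xL\qquad\text{and}\qquad\pi(x):=x
\]
define a flow generator $\phi$ with $\mul=\C$. It is dissipative by Lemma~\ref{lem:roots}.

Let $x_r(s):=\dyad{e^{sG}b_r}u$ and $w_r(s):=\sqrt{\lambda_r}\langle\mathbf1,e^{-s\lambda_rW}b\rangle$. Then $x_1(0)^*x_1(0)=\dyad uu$ is annihilated by $\phi$. By \eqref{eqn:volterra}, the other hypotheses of Lemma~\ref{lem:explode} hold, with $\int_0^\infty\|x_r(s)u\|^2\std s\le3/(2\lambda_r)$. Hence no weak solution is $*$-homomorphic.

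\emph{Step 3: the growth of the iterates.} It suffices to consider $x=\dyad v{v'}$, where $v$ and $v'$ are unit vectors with levels at most $p\in\N$. Below, $C$ denotes a constant, depending only on $p$ and $(m_n)$, which may change from line to line.

The element $\phi_N(x)$ is a sum of $7^N$ terms. Up to sign, each is a matrix unit tensored with a dyad which is obtained from $(v,v')$ by $N$ moves. A move either applies one of $G$, $L$ and $L^*$ to one of the two vectors, or applies $L^*$ to both. Consider a non-zero term in which $l$ moves use $G$, and $q$ of the other $n:=N-l$ moves act on both vectors. Let $r:=n+p$, and note that no level exceeds $r$.

The sum of the two levels cannot become negative, so $2q\le2p+(n-q)$. Thus $L$ and $L^*$ occur $n+q\le4r/3$ times in all, and they contribute a factor of at most $(Cr^{9/8})^{2r/3}\le C^Nr^{3r/4}$ to the norm. The occurrences of $G$ fall into at most $n+q+2\le2r$ runs, a run being a maximal string of consecutive applications of $G$ among the operators applied to one of the vectors. If the runs have lengths $l_1,l_2,\ldots$ then they contribute at most
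\[
\frac{\lambda_r^l}{l_1!\,l_2!\cdots}\le\frac{(2r\lambda_r)^l}{l!}\le(2e)^N\Bigl(\frac{s_r^2}{N\rho(s_r)}\Bigr)^l\le(2e)^N\nu_N^l\Bigl(1+\frac{s_r}N\Bigr)^{3N},
\]
by the multinomial theorem, the inequality $N^l/l!\le e^N$ and \eqref{eqn:rho}, in that order. As $(1+t)^3\le Ce^{t/12}$ for all $t\ge0$, the final factor is at most $C^Ne^{s_r/12}=C^N(r+2)^{r/12}$. Since $r+2\le CN$, the term has norm at most
\[
C^N(r+2)^{5r/6}\nu_N^l\le C^NN^{5n/6}\nu_N^l\le C^N\nu_N^N.
\]
Summing the $7^N$ terms and using \eqref{eqn:rho} gives $\|\phi_N(x)\|\le(Cm_N)^N$.
\end{proof}

\begin{remark}
Theorems~\ref{thm:main} and~\ref{thm:sharp} together settle the question for every non-decreasing sequence. For example, the bound
\[
\|\phi_n(x)\|\le C_xM_x^n\,\frac{n!}{(\log(n+2))^{\gamma n}}
\]
on a $*$-generating set forces a dissipative generator to generate a quantum flow if and only if $\gamma\ge1$.

The failure in Theorem~\ref{thm:sharp} is not visible at the level of semigroups. As $\nu_N\le N$, the last paragraph of the proof of Theorem~\ref{thm:parabolic} applies with $m_n=n$. So the closure of $\tau$ generates a quantum Markov semigroup, and the weak solution is unique and is a completely positive Feller cocycle. Only multiplicativity is lost.
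\end{remark}

\section{Two examples}\label{sec:egs}

\subsection{The quantum exclusion process}

Let $\alg$ be the CAR algebra with generators $\{b_i:i\in I\}$, let $\alg_0$ be the unital $*$-algebra they generate, and let $\mul$ have orthonormal basis $\{f_{i,j}:i,j\in I\}$. Given amplitudes $\alpha_{i,j}\in\C$ and energies $\eta_i\in\R$, let $t_{i,j}:=\alpha_{i,j}b_j^*b_i$. The \emph{valency} of $i$ is the number of $j$ for which $\alpha_{i,j}\ne0$ or $\alpha_{j,i}\ne0$. If the valencies are finite then Rebolledo's exclusion process has the flow generator \cite[Lemma~5.9]{BeW15} with $\pi(x)=x\otimes1$,
\[
\delta(x)=\sum_{i,j}[t_{i,j},x]\otimes\ket{f_{i,j}}\quad\text{and}\quad
\tau(x)=\mathrm{i}\sum_i\eta_i[b_i^*b_i,x]-\frac12\sum_{i,j}\bigl(t_{i,j}^*[t_{i,j},x]+[x,t_{i,j}^*]t_{i,j}\bigr).
\]
The flow is constructed in \cite[Example~5.11]{BeW15} under the hypotheses below and the symmetry condition $|\alpha_{i,j}|=|\alpha_{j,i}|$. That condition is relaxed by perturbation in \cite{BeW24}, and completely positive cocycles are obtained in \cite{LiW21}, in particular on $\Z$ and $\Z^2$.

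\begin{theorem}
If the amplitudes, energies and valencies are uniformly bounded then $\phi$ generates a unique quantum flow on the CAR algebra, and $\alg_0$ is a core for the generator of its Markov semigroup.
\end{theorem}
\begin{proof}
For finite $J\subseteq I$, the unital $*$-algebra $\alg_J$ generated by $\{b_i:i\in J\}$ is finite dimensional, so $\phi$ is dissipative by Lemma~\ref{lem:roots}. If $i,j\notin J$ then $b_j^*b_i$ commutes with $\alg_J$. Hence, for $x\in\alg_J$ with $|J|\le r$, the sums above have $O(r)$ non-zero terms. Each term has norm $O(\|x\|)$ and lies in some $\alg_{J'}$ with $|J'|\le r+1$, apart from the ket in the case of $\delta$.

Fix $n\in\N$, and let $A_l(r)$ be the supremum of $\|\phi^{[1/n]}_l(x)\|$ over all such $x$ of norm at most $1$. The norm of a row or column is at most the $\ell^2$~sum of the norms of its entries, so
\[
A_{l+1}(r)\le C\Bigl(\frac rn+\sqrt{\frac rn}\Bigr)A_l(r+1),
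\]
with $C\ge1$ independent of $l$, $n$ and $r$. As $A_0(r)=1$, it follows that $A_l(1)\le(2C)^n$ for all $l\le n$. Thus each $b_i$ satisfies \eqref{eqn:parabolic} with $m_n=n$, and Theorem~\ref{thm:parabolic} applies.
\end{proof}

\subsection{The non-commutative torus}

Let $\alg$ be the universal $C^*$~algebra generated by unitaries $U$ and $V$ with $UV=\lambda VU$, where $|\lambda|=1$, and let $\alg_0$ be the span of the monomials $U^mV^n$. Let $\mul=\C^2$, with standard basis $\{e_1,e_2\}$. For $a,b\in\Z$ and $c_1,c_2\in\C$, there is a flow generator \cite[Lemma~6.6]{BeW15} such that
\begin{align*}
\tau(U^mV^n)&=-\tfrac12\bigl(|c_1|^2m^2+|c_2|^2n^2\bigr)U^mV^n,\\
\delta(U^mV^n)&=c_1m\,U^{m+a}V^n\otimes\ket{e_1}+c_2n\lambda^{-bm}\,U^mV^{n+b}\otimes\ket{e_2}\\
\text{and}\qquad\pi(U^mV^n)&=U^mV^n\otimes\operatorname{diag}(\lambda^{an},\lambda^{-bm}).
\end{align*}
When $ac_1$ or $bc_2$ is non-zero, Belton and Wills observe that neither their method nor that of \cite{FaS93} applies \cite[Lemma~6.7 and Remark~6.8]{BeW15}. In these cases there is no flow to construct.

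\begin{proposition}
This generator has a $*$-homomorphic weak solution if and only if $ac_1=bc_2=0$.
\end{proposition}
\begin{proof}
If $ac_1=bc_2=0$ then $\phi(U)\in U\otimes\bop$ and $\phi(V)\in V\otimes\bop$, so \eqref{eqn:BW} holds for $U$ and $V$, and the flow exists by \cite[Corollary~2.12 and Theorem~3.12]{BeW15}.

If $ac_1\ne0$, let $p_r:=ra$ and $\kappa_r:=|c_1|^2p_r^2$. Lemma~\ref{lem:explode} applies with any unit vector $u$, with $e=e_1$ and with
\[
x_r(s):=e^{-\kappa_rs/2}U^{p_r}\qquad\text{and}\qquad w_r(s):=c_1p_re^{-\kappa_rs/2},
\]
because $x_1(0)$ is unitary and $\sum1/\kappa_r<\infty$. If $bc_2\ne0$, use $V$, $b$, $c_2$ and $e_2$ in the same way.
\end{proof}

\end{document}
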